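\documentclass[reqno,a4paper]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{proposition}{section}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\ii{\mathrm{i}}
\newcommand\ee{\mathrm{e}}
\newcommand\ext{\mathrm{ext}}
\newcommand\itt{\mathrm{int}}
\newcommand\cF{\mathcal{F}}
\newcommand\cT{\mathcal{T}}
\newcommand\cE{\mathcal{E}}

\title[Self-similar profiles by flux balance]{A short construction of self-similar profiles for the slightly mass supercritical NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bahri, Martel and Rapha\"el: in every dimension, the focusing nonlinear Schr\"odinger equation with a slightly mass supercritical power has a zero energy self-similar profile close to the ground state. The proof includes the sharp constant in the exponentially small law for the nonlinear eigenvalue. It uses neither WKB expansions nor Airy functions. The modulus of the linear outgoing wave is given by an elementary positive integral, which makes the problem a regular perturbation of the ground state equation. The eigenvalue is then selected by one real equation, the balance of mass flux.
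\end{abstract}

\maketitle

\section{Introduction}

\subsection{The profile equation}
Let $d\geq 1$ and $p>1$. The focusing nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
\ii\partial_t u+\Delta u+|u|^{p-1}u=0,\quad x\in\R^d,
\end{equation}
has conserved energy and critical Sobolev exponent
\[
E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1},\qquad s_c=s_c(p)=\frac d2-\frac2{p-1}.
\]
The exponent $s_c$ vanishes at the mass critical power $p_*=1+\frac4d$.

\medskip
\noindent\emph{-- Self-similar solutions.}
Let $b>0$ and $\ell(t)=\sqrt{2b(T-t)}$. The function $\ell^{-\frac2{p-1}-\frac\ii b}\Psi(x/\ell)$ solves \eqref{NLS} for $t<T$ if and only if
\begin{equation}\label{eq:Psi}
\Delta\Psi-\Psi+\ii b\Big(\frac2{p-1}\Psi+x\cdot\nabla\Psi\Big)+|\Psi|^{p-1}\Psi=0.
\end{equation}

\noindent\emph{-- Ground state.}
We use two classical facts, valid for $s_c<1$. Apart from textbook analysis, they are the only results quoted in the proof.
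\begin{itemize}
\item[(Q1)] The equation $\Delta Q-Q+Q^p=0$ has exactly one positive radial solution $Q_p$ tending to $0$ at infinity, and $r^{\frac{d-1}2}\ee^rQ_p(r)$ has a limit $\kappa_p\in(0,\infty)$ as $r=|x|\to\infty$. See \cite{BL,GNN,Kwong}.
\item[(Q2)] The operator $-\Delta+1-pQ_p^{p-1}$ is injective on radial $H^2$ functions. See \cite{Kwong,W} and \cite[Lemma~2.1]{CGNT}.
\end{itemize}
We set $N_p=\int_0^\infty Q_p^2\,r^{d-1}dr$, and we write $Q_*$, $\kappa_*$, $N_*$ when $p=p_*$.

\subsection{Earlier work on self-similar blowup}\mbox{}

\smallskip
\noindent\emph{-- Near the mass critical case.}
Formal computations predict that finite energy solutions of \eqref{eq:Psi} branch off the ground state, with $s_c$ exponentially small in $1/b$; see \cite[Chapter~8]{SS}. For the cubic equation with a real dimension parameter slightly above $2$, profiles were obtained by geometric ODE methods in \cite{KL,RK}. Merle, Rapha\"el and Szeftel \cite{MRS} proved the existence of stable blowup at the self-similar rate for $0<s_c\ll1$ and $d\le5$, using only approximate profiles. Exact profiles for $0<s_c\ll1$ and all $d\geq1$ are due to Bahri, Martel and Rapha\"el \cite{BMR}. Li \cite{Li1,Li2} studied their mode stability, and in \cite{Li1} reworked the exterior part of their construction, using Airy functions of a complex argument, to obtain finer asymptotics.

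\smallskip
\noindent\emph{-- Away from the mass critical case.}
Computer-assisted constructions are available for $d=p=3$ \cite{DF,DS}, and for $d=3$ and $p$ close to $3$ \cite{DL}.

\subsection{Statement of the result}
Our purpose is to give a simpler proof of the main theorem of \cite{BMR}.

\begin{theorem}[Bahri, Martel and Rapha\"el]\label{th:1}
Let $d\geq1$. There is $\epsilon>0$ such that, whenever $0<p-p_*<\epsilon$, equation \eqref{eq:Psi} has for some $b=b(p)>0$ a nowhere vanishing radial solution
\[
\Psi\in\dot H^1(\R^d)\cap L^{p+1}(\R^d)\cap\mathcal C^2(\R^d)\quad\mbox{with}\quad E(\Psi)=0.
\]
Let $(Q,\kappa,N_c)$ stand for either $(Q_p,\kappa_p,N_p)$ or $(Q_*,\kappa_*,N_*)$. The following hold as $p\downarrow p_*$.
\begin{enumerate}
\item[\rm 1.] \emph{Eigenvalue:} $b\to0$ and
\begin{equation}\label{law}
s_c=\frac{\kappa^2}{N_c}\,b^{-1}\ee^{-\pi/b}\,(1+o(1)).
\end{equation}
In particular $b=b_{s_c}+o(b_{s_c}^2)$, where $b_{s_c}\in(0,1)$ is the solution of $s_c=\kappa^2N_c^{-1}b_{s_c}^{-1}\ee^{-\pi/b_{s_c}}$.
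\item[\rm 2.] \emph{Convergence to the ground state:} $\|\Psi-Q\|_{\dot H^1}\to0$.
\item[\rm 3.] \emph{Behavior at infinity:}
\[
\lim_{r\to\infty}r^{\frac2{p-1}}|\Psi(r)|=(2N_cs_c)^{\frac12}(1+o(1)),\qquad
\limsup_{r\to\infty}r^{\frac{p+1}{p-1}}|\Psi'(r)|<\infty.
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Comments on Theorem~\ref{th:1}.}

\smallskip
\noindent\emph{1. The statement.}
Theorem~\ref{th:1} contains all of \cite[Theorem~1]{BMR}. Note that $(2N_cs_c)^{1/2}=\sqrt2\kappa\, b_{s_c}^{-1/2}\ee^{-\pi/(2b_{s_c})}$. The arXiv version of that theorem has $b_{s_c}^{-1}$ in this formula, a misprint for the power $b_{s_c}^{-1/2}$ used in its proof. The sharp form \eqref{law} of the law is also obtained in \cite[Section~5]{BMR}, with a rate for the error term that we do not track.

\smallskip
\noindent\emph{2. What is simplified.}
The proof in \cite{BMR} solves three nonlinear problems, on intervals separated by $b^{-1/2}$ and $b^{-2}$. They are based on weighted inverses of the two operators linearized at $Q$, on Airy functions, and on WKB solutions. Real and imaginary parts of exponentially different sizes are followed separately, and four parameters are matched by Brouwer's theorem.

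Here the only gluing takes place at a radius $R$ independent of $b$. On $[0,R]$ we need nothing beyond smooth dependence on parameters. On $[R,\infty)$ there is one contraction, in the unweighted supremum norm. No exponentially small part of a solution has to be separated from a larger one, because the exponentially small quantity is a flux and satisfies an exact identity.

\smallskip
\noindent\emph{3. Origin of the ingredients.}
The change of unknown \eqref{PsiP} and the plan of gluing a regular solution to an outgoing one are those of \cite{BMR,SS}. The reading of \eqref{law} as a balance of mass is familiar from \cite{SS} and from the dynamical analysis in \cite{MRS}. Gluing at a fixed radius, with continuity down to $b=0$, is used for the linear spectral problem in \cite{Li1}, following ideas of Perelman \cite{P}. In \cite{DL,DS}, the obstruction due to phase invariance is removed by the intermediate value theorem, as it is here.

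Recovering a wave from its modulus is Milne's method \cite{Milne}, and \eqref{eq:Appell} is Appell's classical equation for products of solutions. The integral \eqref{def:m} is modeled on Durand's Nicholson-type formula for Hermite functions \cite{Durand}; see \cite{Nasri} for related formulas. We claim no novelty for it, and we verify it directly. Our contribution is to draw bounds uniform in $b$ from this integral, and to combine them with a gluing of moduli.

\subsection{Outline of the proof}\mbox{}

\smallskip
\noindent{\bf step 1.} Reduction. Set
\begin{equation}\label{PsiP}
\Psi=\ee^{-\ii br^2/4}P(r),\qquad \beta=\frac b2,\qquad q(r)=1-\beta^2r^2.
\end{equation}
For radial functions, \eqref{eq:Psi} is the case $\sigma=s_c$ of
\begin{equation}\label{eq:P}
P''+\frac{d-1}rP'=\big(q+\ii b\sigma-|P|^{p-1}\big)P.
\end{equation}
As in \cite{BMR,MRS}, we let $\sigma$ vary separately from $p$. Multiplying \eqref{eq:P} by $r^{d-1}\bar P$ and taking imaginary parts, we find that the flux $\cF$ of a solution satisfies
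\begin{equation}\label{eq:flux}
\cF'=b\sigma|P|^2r^{d-1},\quad\mbox{where}\quad\cF=r^{d-1}\Im(\bar PP').
\end{equation}

\noindent{\bf step 2.} Two families of solutions. In Section~\ref{S:lin} we write down an exact outgoing solution $w$ of $w''=qw$. It has flux $\ee^{-\pi/b}$ and reduces to $\ee^{-r}$ at $b=0$. In Section~\ref{S:nl} we construct solutions of \eqref{eq:P} on $I=[R,\infty)$ which behave like $c\,r^{\sigma-\frac{d-1}2}w$, and solutions on $K=[0,R]$ with $P(0)=a$. Both $a$ and $c$ are real.

\smallskip
\noindent{\bf step 3.} Matching. In Section~\ref{S:match}, (Q2) and the implicit function theorem provide $a$ and $c$ such that $|P|$ and $|P|'$ are continuous at $R$. The only remaining obstruction is the jump of $\cF$ at $R$. By \eqref{eq:flux}, it equals
\[
(\kappa_*^2+o(1))\,\ee^{-\pi/b}-(N_*+o(1))\,b\sigma,
\]
and this changes sign as $b$ varies.

\subsection*{Notation}
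Define $\bar p>p_*$ by $s_c(\bar p)=\frac1{12}$. The parameter $\lambda=(b,\sigma,p)$ ranges over the compact set
\[
\Omega=\big\{0\le b\le1,\ \ p_*\le p\le\bar p,\ \ 0\le\sigma\le\min(b,s_c(p))\big\},
\]
which contains $\lambda_*=(0,0,p_*)$. We put $J=\ee^{-\pi/b}$ for $b>0$ and $J=0$ for $b=0$. Constants $C$ depend only on $d$.

\section{An outgoing solution of the linear equation}\label{S:lin}

Throughout this section, $0\le b\le1$ and $r\geq1$. We first define the squared modulus of the outgoing wave, and then recover its phase.

\subsection{Construction of the modulus}
Let
\begin{equation}\label{def:m}
m(r)=\int_0^\infty\ee^{-r^2/t}g(t)\,dt,\quad
g(t)=\frac{\ee^{-A(t)}}{\sqrt{\pi t(1+\beta^2t^2)}},\quad
A(t)=\int_0^t\frac{d\tau}{1+\beta^2\tau^2}.
\end{equation}
For $b=0$ this is a standard integral, and $m(r)=\ee^{-2r}$. For $b>0$ we have $A(\infty)=\pi/b$, which is the origin of the exponential in \eqref{law}.

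\begin{lemma}\label{le:m}
The function $m$ is positive, decreasing and smooth in $r$, and $m$, $m'$ are continuous in $(b,r)\in[0,1]\times[1,\infty)$. Moreover,
\begin{gather}
m\le Cr^{-3}(1+br)^2,\label{m1}\\
\big|J^2m^{-2}-\beta^2r^2\big|\le1,\label{m2}\\
2mm''-(m')^2-4qm^2=4J^2.\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
For $k,\xi>0$, the integral $\int_0^\infty\ee^{-\xi/t}t^{-k-1}dt$ equals $\Gamma(k)\xi^{-k}$.

\emph{Proof of \eqref{m1}.} We have $A(t)\geq\int_0^t(1+\beta\tau)^{-2}d\tau=t/(1+\beta t)$, and therefore $\ee^{-A}\le CA^{-3}\le C(t^{-3}+\beta^3)$. It follows that
\begin{equation}\label{g1}
g(t)\le C\big(t^{-\frac72}+b^2t^{-\frac32}\big).
\end{equation}
Thus $m\le C(r^{-5}+b^2r^{-1})$, which implies \eqref{m1}. Since $|\partial_r^k\ee^{-r^2/t}|\le C_k\,\ee^{-r^2/(2t)}$ for $r\geq1$, dominated convergence gives the stated regularity, and shows that $m$, $m'$, $m''$ tend to $0$ as $r\to\infty$. Clearly $m>0$ and $m'<0$.

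\emph{Proof of \eqref{m2}.} We may assume $b>0$. With $v=1/(\beta t)$, we have $A(t)=\frac\pi b-\frac1\beta\arctan v$, so that
\[
g(t)=\frac J{\beta\sqrt\pi}\,t^{-\frac32}\cdot\frac{\exp(\beta^{-1}\arctan v)}{\sqrt{1+v^2}}.
\]
Since $0\le\arctan v\le v$ and $1\le\sqrt{1+v^2}\le\ee^{v/\beta}$, the last fraction lies between $\ee^{-1/(\beta^2t)}$ and $\ee^{1/(\beta^2t)}$. Integrating, we obtain $m\geq J(\beta^2r^2+1)^{-1/2}$ for all $r$, and $m\le J(\beta^2r^2-1)^{-1/2}$ when $\beta r>1$. This proves \eqref{m2}.

\emph{Proof of \eqref{m3}.} Let $f=\ee^{-r^2/t}g(t)$. Using
\begin{equation}\label{g2}
\frac{g'}g=-\frac1{2t}-\frac{1+\beta^2t}{1+\beta^2t^2}
\end{equation}
for the second equality, we compute
\begin{align*}
\big(\partial_r^3-4q\partial_r-2q'\big)f
&=-8r\Big(\frac{r^2}{t^3}-\frac3{2t^2}+\frac{\beta^2r^2-1}t-\frac{\beta^2}2\Big)f\\
&=-8r\,\partial_t\Big(\frac{1+\beta^2t^2}t\,f\Big).
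\end{align*}
We integrate over $t\in(0,\infty)$. By \eqref{g1} there are no boundary terms, and so
\begin{equation}\label{eq:Appell}
m'''-4qm'-2q'm=0.
\end{equation}
Multiplying by $2m$ shows that the left side of \eqref{m3} is constant. It tends to $4J^2$ as $r\to\infty$, because $m,m',m''\to0$ and $|J^2-\beta^2r^2m^2|\le m^2$.
\end{proof}

\subsection{Estimates on the outgoing wave}
Define
\[
w(r)=\sqrt{m(r)}\,\exp\Big(\ii J\int_1^r\frac{ds}{m(s)}\Big).
\]
Then $|w|$ is positive and decreasing, $w$ and $w'$ are continuous in $(b,r)$, and $w=\ee^{-r}$ when $b=0$. We write
\[
z=\frac{w'}w=-\mu+\ii\nu,\qquad \mu=-\frac{m'}{2m}>0,\qquad \nu=\frac Jm\geq0.
\]
In particular $\Im(\bar ww')=J$.

\begin{lemma}\label{le:w}
The function $w$ solves $w''=qw$, and
\begin{equation}\label{w1}
|z-\ii\beta r|\le\frac C{1+br}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{m3}, $w''/w=z'+z^2=(2mm''-(m')^2-4J^2)/(4m^2)=q$.

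For \eqref{w1} we may assume $b>0$. From \eqref{m2} we get $|\nu-\beta r|\le\min(1,\frac1{\beta r})$. The real part of $z'+z^2=q$ and \eqref{m2} give
\[
\mu'=\mu^2-\nu^2-q\geq\mu^2-2.
\]
Hence $\mu\le\sqrt2$, for otherwise $\mu$ would blow up at a finite radius. Finally, \eqref{g2} gives $(tg)'\geq-(\frac12+\frac1b)g\geq-\frac2bg$. Integrating by parts in \eqref{def:m},
\[
rm'=2\int_0^\infty\ee^{-r^2/t}(tg)'\,dt\geq-\frac4b\,m,
\]
that is, $\mu\le\frac2{br}$.
\end{proof}

The next lemma is the only place where the turning point $r=2/b$ has to be considered. A crude bound is enough, since the kernel will be integrated against $s^{-2}$.

\begin{lemma}\label{le:G}
For $1\le r\le s$ and $0\le\sigma\le\frac1{12}$, the kernel
\[
G_\sigma(r,s)=\int_r^s\Big(\frac st\Big)^{2\sigma}\frac{w(s)^2}{w(t)^2}\,dt
\]
satisfies $|G_\sigma(r,s)|\le8s^{1/2}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{G1}
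|G_0(r,s)|\le|q(s)|^{-\frac12}\quad\mbox{if }q(s)\ne0.
\end{equation}
Fix $r$ and let $S(s)=w(r)w(s)\int_r^sw^{-2}$. This is the solution of $S''=qS$ with $S(r)=0$ and $S'(r)=1$, so it is real. Moreover $S'-zS=w(r)/w(s)$, whence
\[
G_0(r,s)=\frac{S}{S'+\mu S-\ii\nu S}\,(s).
\]
If $q(s)<0$, then $\nu(s)\geq|q(s)|^{1/2}$ by \eqref{m2}, and \eqref{G1} follows. If $q(s)>0$, then $q>0$ on $[r,s]$. Since $((S')^2-qS^2)'=-q'S^2\geq0$, we have $(S')^2\geq1+qS^2$ on this interval. Thus $S'>0$, $S\geq0$ and $S'+\mu S\geq q^{1/2}S$, and \eqref{G1} follows again.

Next we claim that $|G_0(r,s)|\le4s^{1/3}$. If $bs\le1$, then $q(s)\geq\frac34$ and \eqref{G1} suffices. Suppose $bs>1$, and put $\eta=b^{-1/3}\le s^{1/3}$. If $|s-\frac2b|\geq\eta$, then $|q(s)|\geq\beta\eta=\frac12\eta^{-2}$, so $|G_0(r,s)|\le2\eta$. Otherwise let $s_1=\max(r,\frac2b-\eta)$. Either $s_1=r$ or the previous bound applies at $s_1$. As $|w|$ decreases,
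\[
|G_0(r,s)|\le|G_0(r,s_1)|+(s-s_1)\le4\eta.
\]
This proves the claim. Finally, an integration by parts gives
\[
G_\sigma(r,s)=\Big(\frac sr\Big)^{2\sigma}G_0(r,s)+\int_r^sG_0(t,s)\,\partial_t\Big(\frac st\Big)^{2\sigma}dt,
\]
and so $|G_\sigma(r,s)|\le8s^{\frac13+2\sigma}\le8s^{\frac12}$.
\end{proof}

\section{Solutions of the nonlinear equation on $I$ and on $K$}\label{S:nl}

\subsection{Construction of the exterior family}
The following proposition fixes the radius $R$, and with it the intervals $I=[R,\infty)$ and $K=[0,R]$.

\begin{proposition}\label{pr:ext}
There is $R=R(d)\geq1$ such that, for all $\lambda\in\Omega$ and all real $c$ with $|c-\kappa_*|<\frac14\kappa_*$, equation \eqref{eq:P} has a solution $P_\ext=r^{\sigma-\frac{d-1}2}w\,h$ on $I$ with
\begin{equation}\label{h1}
|h-\kappa_*|\le\tfrac12\kappa_*,\qquad|h-c|\le Cr^{-\frac12},\qquad|h'|\le Cr^{-1}.
\end{equation}
It has the following properties.
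\begin{enumerate}
\item[\rm(i)] For each $r\in I$, the quantities $h(r)$, $h'(r)$, $\partial_ch(r)$, $\partial_ch'(r)$ exist and are continuous in $(c,\lambda)$. Moreover $\partial_ch(r)\to1$ as $r\to\infty$.
\item[\rm(ii)] If $b=\sigma=0$, then $P_\ext>0$. If $(c,\lambda)=(\kappa_*,\lambda_*)$, then $P_\ext=Q_*$ on $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W=r^\sigma w$, so that $W''/W=q+2\sigma z/r+\sigma(\sigma-1)/r^2$. The substitution $P=r^{-\frac{d-1}2}Wh$ turns \eqref{eq:P} into
\begin{equation}\label{eq:h}
(W^2h')'=W^2F(r,h),\qquad F(r,\zeta)=V_1(r)\zeta-V_2(r)|\zeta|^{p-1}\zeta,
\end{equation}
where
\[
V_1=\frac{(d-1)(d-3)+4\sigma(1-\sigma)}{4r^2}-\frac{2\sigma}r(z-\ii\beta r),\qquad
V_2=\big(r^{\sigma-\frac{d-1}2}|w|\big)^{p-1}.
\]
By \eqref{w1} and $\sigma\le b$, we have $|V_1|\le Cr^{-2}$. By \eqref{m1}, $|w|\le Cr^{-1/2}$, and so $\sigma\le s_c$ gives $V_2\le Cr^{(\sigma-\frac d2)(p-1)}\le Cr^{-2}$. On the disc $D=\{|\zeta-\kappa_*|\le\frac12\kappa_*\}$ of $\C=\R^2$, the function $F$ is smooth in $\zeta$. Together with its first two derivatives in $\zeta$, it is bounded by $Cr^{-2}$ and continuous in $(r,\zeta,\lambda)$.

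Let $X$ be the real Banach space of bounded continuous functions $I\to\C$ with the supremum norm, and let $B\subset X$ be the closed ball of functions with values in $D$. For $h\in B$, set
\[
\cT_\lambda(h)(r)=\int_r^\infty G_\sigma(r,s)F(s,h(s))\,ds.
\]
By Lemma~\ref{le:G}, this map is differentiable in $h$, and
\begin{equation}\label{T1}
|\cT_\lambda(h)(r)|\le C_0r^{-\frac12},\qquad\big|[d\cT_\lambda(h)k](r)\big|\le C_0r^{-\frac12}\|k\|_X,
\end{equation}
with $C_0$ independent of $R$ and $\lambda$. Differentiating in $r$, we get
\begin{equation}\label{T2}
\cT_\lambda(h)'(r)=-\int_r^\infty\frac{W(s)^2}{W(r)^2}F(s,h(s))\,ds,
\quad\mbox{so}\quad\big(W^2\cT_\lambda(h)'\big)'=W^2F(r,h).
\end{equation}

Choose $R$ so large that $C_0R^{-1/2}\le\min(\frac12,\frac14\kappa_*)$ and that $h_*=r^{\frac{d-1}2}\ee^rQ_*$ belongs to $B$. This is possible by (Q1). Then $h\mapsto c+\cT_\lambda(h)$ is a contraction of $B$ into its interior. By \eqref{T2}, its fixed point $h$ solves \eqref{eq:h}. The bounds \eqref{h1} follow from \eqref{T1}, \eqref{T2} and the inequality $|W(s)/W(r)|\le(s/r)^\sigma$ for $s\geq r$.

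\emph{Proof of} (i). The maps $(h,\lambda)\mapsto\cT_\lambda(h)$ and $(h,\lambda)\mapsto d\cT_\lambda(h)$ are continuous in norm. Indeed, the region $s\geq L$ contributes at most $CL^{-1/2}$ to either norm, while $G_\sigma F$ and $G_\sigma\, d_\zeta F$ are uniformly continuous on the compact set where $R\le r\le s\le L$, $\zeta\in D$ and $\lambda\in\Omega$. By the contraction principle with parameters, $h$ and $\partial_ch=(\mathrm{Id}-d\cT_\lambda(h))^{-1}1$ are continuous functions of $(c,\lambda)$ with values in $X$. Dominated convergence in \eqref{T2} then handles $h'(r)$ and $\partial_ch'(r)$. By \eqref{T1}, $\partial_ch=1+d\cT_\lambda(h)\partial_ch$ tends to $1$ at infinity.

\emph{Proof of} (ii). If $b=\sigma=0$, then $W=\ee^{-r}$ and $\cT_\lambda$ preserves real functions. So $h$ is real, hence positive. If $\lambda=\lambda_*$, then $h_*$ solves \eqref{eq:h}. By \eqref{T2}, the function $k=h_*-\cT_{\lambda_*}(h_*)$ satisfies $(\ee^{-2r}k')'=0$. Since $k\to\kappa_*$ at infinity, $k\equiv\kappa_*$. Thus $h_*$ is the fixed point for $c=\kappa_*$.
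\end{proof}

\subsection{Construction of the interior family}
On the fixed interval $K$ we only need smooth dependence on parameters. We recall the argument because the equation is singular at $r=0$. Let $a_*=Q_*(0)$.

\begin{lemma}\label{le:int}
For $(a,\lambda)\in\R\times\R^3$ near $(a_*,\lambda_*)$, equation \eqref{eq:P} has a nowhere vanishing solution $P_\itt\in\mathcal C^2(K)$ with $P_\itt(0)=a$ and $P_\itt'(0)=0$. The map $(a,\lambda)\mapsto P_\itt\in\mathcal C^2(K)$ is of class $\mathcal C^1$. If $b=\sigma=0$, then $P_\itt>0$. If $(a,\lambda)=(a_*,\lambda_*)$, then $P_\itt=Q_*$ on $K$.
\end{lemma}

\begin{proof}
The problem is equivalent to
\[
P=a+\mathcal V\big[(q+\ii b\sigma-|P|^{p-1})P\big],\qquad
\mathcal Vf(r)=\int_0^r\int_0^s\Big(\frac ts\Big)^{d-1}f(t)\,dt\,ds.
\]
The operator $\mathcal V$ is bounded from $\mathcal C(K)$ to $\mathcal C^2(K)$, and the nonlinearity is smooth in $(P,p)$ near $(Q_*,p_*)$ because $Q_*>0$ on $K$. The linearization at $Q_*$ is the identity minus a Volterra operator with bounded kernel, so it is invertible on $\mathcal C(K,\C)$. The implicit function theorem applies. For $b=\sigma=0$, local uniqueness gives $P_\itt=\overline{P_\itt}$.
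\end{proof}

\section{Matching}\label{S:match}

\subsection{Matching of the moduli}

\begin{proposition}\label{pr:mod}
There are a neighborhood $\Omega_0$ of $\lambda_*$ in $\Omega$ and continuous real functions $a(\lambda)$, $c(\lambda)$ on $\Omega_0$, with $a(\lambda_*)=a_*$ and $c(\lambda_*)=\kappa_*$, for which
\[
|P_\itt|(R)=|P_\ext|(R),\qquad|P_\itt|'(R)=|P_\ext|'(R).
\]
\end{proposition}

\begin{proof}
Consider
\[
\mathcal M(a,c,\lambda)=\big(|P_\itt|-|P_\ext|,\ |P_\itt|'-|P_\ext|'\big)(R)\in\R^2.
\]
By Section~\ref{S:nl}, $\mathcal M$ and $\partial_{(a,c)}\mathcal M$ are continuous near $(a_*,\kappa_*,\lambda_*)$, and $\mathcal M$ vanishes at this point. By the implicit function theorem with a continuous parameter, it suffices to show that $\partial_{(a,c)}\mathcal M$ is injective there.

Let $(\dot a,\dot c)$ be in its kernel. For $\lambda=\lambda_*$ both families are positive, so the moduli can be dropped. Hence the function $\phi$ equal to $\dot a\,\partial_aP_\itt$ on $K$ and to $\dot c\,\partial_cP_\ext$ on $I$ is of class $\mathcal C^1$ across $R$. It is therefore a radial solution of
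\[
-\Delta\phi+\phi-p_*Q_*^{p_*-1}\phi=0\quad\mbox{on }\R^d,
\]
with $\phi(0)=\dot a$ and $r^{\frac{d-1}2}\ee^r\phi(r)\to\dot c$ at infinity. In particular $\phi$ and $\Delta\phi$ belong to $L^2$. By (Q2), $\phi=0$, and so $\dot a=\dot c=0$.
\end{proof}

For $\lambda\in\Omega_0$, we take $a=a(\lambda)$ and $c=c(\lambda)$, and define
\[
P_\lambda=P_\itt\ \mbox{ on }K,\qquad P_\lambda=\frac{P_\itt(R)}{P_\ext(R)}\,P_\ext\ \mbox{ on }I,\qquad\Psi_\lambda=\ee^{-\ii br^2/4}P_\lambda.
\]
The quotient has modulus one. Thus $P_\lambda$ is continuous, does not vanish, and solves \eqref{eq:P} on each side of $R$. Let
\[
M(\lambda)=\int_0^{4/b}|P_\lambda|^2r^{d-1}dr,
\]
where the upper limit is $\infty$ if $b=0$.

\begin{lemma}\label{le:conv}
For $\lambda\in\Omega_0$ and $r>R$,
\begin{equation}\label{bounds}
|\Psi_\lambda|^2r^{d-1}\le Cr^{2\sigma-3}(1+br)^2,\qquad|\Psi_\lambda'|^2r^{d-1}\le Cr^{2\sigma-3}.
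\end{equation}
As $\lambda\to\lambda_*$, we have $M(\lambda)\to N_*$ and $\|\Psi_\lambda-Q_*\|_{\dot H^1}\to0$.
\end{lemma}

\begin{proof}
For $r>R$,
\[
|\Psi_\lambda|^2r^{d-1}=r^{2\sigma}m|h|^2,\qquad
\frac{\Psi_\lambda'}{\Psi_\lambda}=\frac{2\sigma-d+1}{2r}+(z-\ii\beta r)+\frac{h'}h.
\]
The first bound follows from \eqref{m1} and \eqref{h1}. By \eqref{w1}, \eqref{h1} and $1+br\le2r$, we have $|\Psi_\lambda'/\Psi_\lambda|\le C/(1+br)$, which gives the second.

As $\lambda\to\lambda_*$, the pair $(\Psi_\lambda,\Psi_\lambda')$ converges to $(Q_*,Q_*')$, uniformly for $r<R$ and pointwise for $r>R$. Both limits follow by dominated convergence: we have $r^{2\sigma-3}\le r^{-2}$ on $I$, and $1+br\le5$ in the integral defining $M$.
\end{proof}

\subsection{Matching of the fluxes}
Let $\cF$ be the flux of $P_\lambda$, and let
\[
\delta(\lambda)=\cF(R^+)-\cF(R^-).
\]
The function $\delta$ is real and continuous on $\Omega_0$.

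\begin{proposition}\label{pr:flux}
If $\delta(\lambda)=0$, then $P_\lambda$ is a $\mathcal C^2$ solution of \eqref{eq:P} on $[0,\infty)$ with $P_\lambda'(0)=0$. Moreover, as $\lambda\to\lambda_*$ in $\Omega_0$ with $b>0$,
\begin{equation}\label{jump}
\delta(\lambda)=(\kappa_*^2+o(1))\,\ee^{-\pi/b}-(N_*+o(1))\,b\sigma.
\end{equation}
\end{proposition}

\begin{proof}
We have $\bar P_\lambda P_\lambda'=|P_\lambda||P_\lambda|'+\ii r^{1-d}\cF$. The real part is continuous at $R$ by Proposition~\ref{pr:mod}. If $\delta(\lambda)=0$, so is the imaginary part. Then $P_\lambda'$ is continuous at $R$, and so is $P_\lambda''$ by the equation.

Now let $b>0$ be so small that $L=4/b>R$. We integrate \eqref{eq:flux} over $(0,R)$ and $(R,L)$. Since $\cF(0)=0$,
\[
\delta(\lambda)=\cF(L)-b\sigma M(\lambda).
\]
As $\Im(\bar ww')=J$, the form of $P_\ext$ gives
\[
\cF(L)=L^{2\sigma}\Big(J|h(L)|^2+m(L)\,\Im\big(\overline{h(L)}h'(L)\big)\Big).
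\]
Since $\beta L=2$, \eqref{m2} shows that $m(L)\le J$. By \eqref{h1}, $h(L)\to\kappa_*$ and $h'(L)\to0$. Also $1\le L^{2\sigma}\le(4/b)^{2b}\to1$. Hence $\cF(L)=(\kappa_*^2+o(1))J$, and Lemma~\ref{le:conv} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
\textbf{Step 1.} The two choices of $(Q,\kappa,N_c)$.
For $\lambda=(0,0,p)\in\Omega_0$, the function $P_\lambda$ is positive, so $\delta(\lambda)=0$. It tends to $0$ at infinity, hence it equals $Q_p$ by (Q1). Consequently $\kappa_p=c(\lambda)$ and $N_p=M(\lambda)$. By Proposition~\ref{pr:mod} and Lemma~\ref{le:conv},
\[
\kappa_p\to\kappa_*,\qquad N_p\to N_*,\qquad\|Q_p-Q_*\|_{\dot H^1}\to0\quad\mbox{as }p\downarrow p_*.
\]
It is therefore enough to prove \eqref{law} and items 2 and 3 for $(Q_*,\kappa_*,N_*)$.

\smallskip
\textbf{Step 2.} Choice of $b$.
Let $\sigma=s_c$, and set $b_-=\pi/(2|\ln\sigma|)$ and $b_+=2\pi/|\ln\sigma|$. For $p$ close to $p_*$ we have $\sigma\le b_-$, and the segment $[b_-,b_+]\times\{(\sigma,p)\}$ lies in $\Omega_0$. It shrinks to $\lambda_*$ as $p\downarrow p_*$. Since
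\[
\ee^{-\pi/b_-}=\sigma^2=o(b_-\sigma),\qquad b_+\sigma=o(\sigma^{\frac12})=o(\ee^{-\pi/b_+}),
\]
\eqref{jump} shows that $\delta<0$ at $b_-$ and $\delta>0$ at $b_+$. Hence $\delta(\lambda)=0$ for some $b\in(b_-,b_+)$. For this $b$, the function $\Psi=\Psi_\lambda$ is a nowhere vanishing radial $\mathcal C^2$ solution of \eqref{eq:Psi} on $\R^d$.

\smallskip
\textbf{Step 3.} Asymptotics.
The equation $\delta(\lambda)=0$ and \eqref{jump} give \eqref{law}. Taking logarithms, the values of $\xi\mapsto\pi\xi-\ln\xi$ at $1/b$ and at $1/b_{s_c}$ differ by $o(1)$. This function has derivative at least $1$ on $[1,\infty)$. Thus $1/b-1/b_{s_c}\to0$, which completes item 1. Item 2 is contained in Lemma~\ref{le:conv}.

Let $\alpha=\frac2{p-1}=\frac d2-\sigma$. For $r>R$, \eqref{bounds} gives
\begin{equation}\label{decay}
|\Psi|\le Cr^{-\alpha},\qquad|\Psi'|\le Cr^{-\alpha-1}=Cr^{-\frac{p+1}{p-1}}.
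\end{equation}
By \eqref{m2}, \eqref{h1} and \eqref{law},
\[
\lim_{r\to\infty}r^{2\alpha}|\Psi|^2=\lim_{r\to\infty}rm|h|^2=\frac{2c^2J}b=2N_*s_c(1+o(1)).
\]
This proves item 3.

\smallskip
\textbf{Step 4.} Energy.
Since $\alpha(p+1)=2\alpha+2=d+2-2\sigma>d$, \eqref{decay} shows that $\Psi\in\dot H^1\cap L^{p+1}$. We finish with the usual Pohozaev argument. Put
\[
\cE=\frac12|\Psi'|^2-\frac1{p+1}|\Psi|^{p+1},\qquad\Phi=r\Psi'+\Big(\alpha+\frac\ii b\Big)\Psi.
\]
Equation \eqref{eq:Psi} reads $\Delta\Psi+|\Psi|^{p-1}\Psi=-\ii b\Phi$. Hence
\[
r^{1-d}\big(r^{d-1}\Re(\Psi'\bar\Phi)\big)'=\Re(\Psi'\bar\Phi')-|\Psi|^{p-1}\Re(\Psi\bar\Phi)=(2\alpha+2)\cE+r\cE',
\]
that is,
\[
\big(r^{d-1}\Re(\Psi'\bar\Phi)-r^d\cE\big)'=2(1-\sigma)\,r^{d-1}\cE.
\]
The expression differentiated on the left vanishes at $r=0$, and by \eqref{decay} it tends to $0$ at infinity. Integrating over $(0,\infty)$ gives $E(\Psi)=0$.
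\end{proof}

\begin{thebibliography}{99}

\bibitem{BMR} Bahri, Y.; Martel, Y.; Rapha\"el, P.,
Self-similar blow-up profiles for slightly supercritical nonlinear Schr\"odinger equations,
\emph{Ann. Henri Poincar\'e} \textbf{22} (2021), 1701--1749; arXiv:1911.11457.

\bibitem{BL} Berestycki, H.; Lions, P.-L.,
Nonlinear scalar field equations, I. Existence of a ground state,
\emph{Arch. Rational Mech. Anal.} \textbf{82} (1983), 313--345.

\bibitem{CGNT} Chang, S.-M.; Gustafson, S.; Nakanishi, K.; Tsai, T.-P.,
Spectra of linearized operators for NLS solitary waves,
\emph{SIAM J. Math. Anal.} \textbf{39} (2007/08), 1070--1111.

\bibitem{DF} Dahne, J.; Figueras, J.-L.,
Self-similar singular solutions to the nonlinear Schr\"odinger and the complex Ginzburg--Landau equations,
arXiv:2410.05480.

\bibitem{DL} Donninger, R.; Lichtnecker, L.,
Self-similar blowup for mass supercritical Schr\"odinger equations,
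arXiv:2509.16600.

\bibitem{DS} Donninger, R.; Sch\"orkhuber, B.,
Self-similar blowup for the cubic Schr\"odinger equation,
arXiv:2406.16597.

\bibitem{Durand} Durand, L.,
Nicholson-type integrals for products of Gegenbauer functions and related topics,
in \emph{Theory and Application of Special Functions} (R. Askey, ed.), Academic Press, New York, 1975, 353--374.

\bibitem{GNN} Gidas, B.; Ni, W.-M.; Nirenberg, L.,
Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$,
in \emph{Mathematical Analysis and Applications, Part A}, Academic Press, New York, 1981, 369--402.

\bibitem{KL} Kopell, N.; Landman, M.,
Spatial structure of the focusing singularity of the nonlinear Schr\"odinger equation: a geometrical analysis,
\emph{SIAM J. Appl. Math.} \textbf{55} (1995), 1297--1323.

\bibitem{Kwong} Kwong, M. K.,
Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$,
\emph{Arch. Rational Mech. Anal.} \textbf{105} (1989), 243--266.

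\bibitem{Li1} Li, Z.,
Mode stability for self-similar blowup of slightly supercritical NLS: I. low-energy spectrum,
arXiv:2507.11248.

\bibitem{Li2} Li, Z.,
Mode stability for self-similar blowup of slightly supercritical NLS: II. high-energy spectrum,
arXiv:2507.11259.

\bibitem{MRS} Merle, F.; Rapha\"el, P.; Szeftel, J.,
Stable self-similar blow-up dynamics for slightly $L^2$ super-critical NLS equations,
\emph{Geom. Funct. Anal.} \textbf{20} (2010), 1028--1071.

\bibitem{Milne} Milne, W. E.,
The numerical determination of characteristic numbers,
\emph{Phys. Rev.} \textbf{35} (1930), 863--867.

\bibitem{Nasri} Nasri, R.,
Product of parabolic cylinder functions involving Laplace transforms of confluent hypergeometric functions,
arXiv:1503.06290.

\bibitem{P} Perelman, G.,
On the formation of singularities in solutions of the critical nonlinear Schr\"odinger equation,
\emph{Ann. Henri Poincar\'e} \textbf{2} (2001), 605--673.

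\bibitem{RK} Rottsch\"afer, V.; Kaper, T. J.,
Blowup in the nonlinear Schr\"odinger equation near critical dimension,
\emph{J. Math. Anal. Appl.} \textbf{268} (2002), 517--549.

\bibitem{SS} Sulem, C.; Sulem, P.-L.,
\emph{The Nonlinear Schr\"odinger Equation. Self-Focusing and Wave Collapse},
Applied Mathematical Sciences 139, Springer, New York, 1999.

\bibitem{W} Weinstein, M. I.,
Modulational stability of ground states of nonlinear Schr\"odinger equations,
\emph{SIAM J. Math. Anal.} \textbf{16} (1985), 472--491.

\end{thebibliography}
\end{document}
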